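# Addition and product formulas for Macdonald–Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove addition and product formulas for the Koornwinder polynomials, the Askey–Wilson polynomials in $n$ variables, with all six parameters free. We also extend the addition and product formulas of Rahman and Verma to Macdonald polynomials of arbitrary rank, the kernel being the Koornwinder measure. The product formulas hold for all partitions and the addition formulas for rectangular partitions. As $q\uparrow1$ we obtain Laplace's formulas for Legendre polynomials in $n$ variables, with a circular ensemble of arbitrary exponent in place of the uniform measure on the circle.

## 1. Introduction

Laplace's addition formula gives the Fourier series in $\psi$ of the Legendre polynomial $R_l\bigl(xy+\sqrt{(1-x^2)(1-y^2)}\cos\psi\bigr)$. Each coefficient is a function of $x$ times a function of $y$, and the constant term is the product formula
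$$R_l(x)R_l(y)=\frac{R_l(1)}{2\pi}\int_0^{2\pi}R_l\bigl(xy+\sqrt{(1-x^2)(1-y^2)}\cos\psi\bigr)\,d\psi .\tag{1.1}$$

Two kinds of $q$-analogue concern us. Rahman and Verma [12] expanded a continuous $q$-ultraspherical polynomial in Askey–Wilson polynomials. Koornwinder [8] used the quantum $SU(2)$ group to expand a two-parameter family of Askey–Wilson polynomials in a Fourier series with factorised coefficients. Koelink [5], [6] refined this expansion, in [5] by replacing the exponentials by $q$-Laguerre polynomials.

In several variables there is a further parameter $t=q^\theta$, and a group or quantum group is available only for special $\theta$. Rösler's product formula [16], for instance, has $q=1$ and $\theta=\frac12,1,2$. For arbitrary $\theta$ the closest results I know are Kadell's integral [4] and the integrals and expansions in [14], [15], [9], where the Askey–Wilson parameters are specialised.

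We prove four formulas, all for arbitrary $q$ and $t$:

- an addition formula for rectangular Koornwinder polynomials (theorem 4.2);
- a product formula for all Koornwinder polynomials (theorem 5.4);
- a product formula with positive kernel for all Macdonald polynomials (corollary 6.1);
- an addition formula for rectangular Macdonald polynomials (theorem 6.2).

One consequence is the following extension of (1.1). Let $\theta>0$, and let $R_\lambda$ be the symmetric Jacobi polynomials for the weight $\prod_{i<j}|\xi_i-\xi_j|^{2\theta}$ on $[-1,1]^n$. Then
$$R_\lambda(x,\dots,x)R_\lambda(y,\dots,y)=R_\lambda(1,\dots,1)\int R_\lambda(\xi)\,dm_\theta(\psi),\qquad \xi_i=xy+\sqrt{(1-x^2)(1-y^2)}\cos\psi_i,\tag{1.2}$$
where $m_\theta$ is the probability measure on the torus proportional to $\prod_{i<j}|e^{i\psi_i}-e^{i\psi_j}|^{2\theta}$.

Two arguments take the place of the quantum group. In §3 we show that the linearisation coefficients of two rectangular Macdonald polynomials form a multivariable $q$-Racah weight. This gives the addition formula of §4. In §5 we prove the product formula by showing that the difference of its two sides is a Laurent polynomial in a spectral parameter, bounded at infinity and zero at the origin. The formulas for Macdonald polynomials follow in §6, and the limit $q\uparrow1$ is taken in §7. The background is recalled in §2.

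The results have limits. The arguments in the product formulas lie on one-parameter families. Positivity for arbitrary arguments, which is tied to Stanley's positivity conjecture [17], is not proved here. For $n=1$ we recover the Rahman–Verma formulas in full, but those of [5] only in the limit where the degree of the $q$-Laguerre polynomial tends to infinity.

## 2. Macdonald and Koornwinder polynomials

Let $0<q,t<1$ and write $(x)_k=(x;q)_k$. Our identities are rational in the parameters, coefficient by coefficient. In proofs we may therefore take the free parameters algebraically independent.

The facts on Macdonald polynomials are from [10, Ch. VI]. The bases $P_\lambda$ and $Q_\lambda$ are dual for the scalar product $\langle\,,\rangle$, and $P_\lambda$ is unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$. In $n$ variables put $\mathbf w=w_1\cdots w_n$ and $\delta=(n-1,\dots,0)$. The rule $P_{\lambda+1^n}=\mathbf wP_\lambda$ defines $P_\lambda$ for all non-increasing $\lambda\in\mathbb Z^n$. We have $P_\lambda(w^{-1})=P_{\lambda^*}(w)$ with $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$.

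We use plethystic notation: $p_k[X]$ is obtained by raising each letter in $X$, including $q$ and $t$, to the power $k$. Then
$$\sum_\lambda Q_\lambda[X]P_\lambda(w)=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{p_k[X]p_k(w)}k,\qquad (-1)^{|\lambda|}P_{\lambda'}[X;t,q]=Q_\lambda\Bigl[-\frac{1-q}{1-t}X\Bigr].\tag{2.1}$$
For $X=(x-y)/(1-t)$ the first sum is $\prod_i(yw_i)_\infty/(xw_i)_\infty$. If $\lambda$ has at most $L$ parts, then
$$Q_\lambda\Bigl[\frac{1-T}{1-t}\Bigr]=\prod_{i=1}^Lt^{(i-1)\lambda_i}\frac{(Tt^{1-i})_{\lambda_i}}{(qt^{L-i})_{\lambda_i}}\prod_{i<j\le L}\frac{(qt^{j-i})_{\lambda_i-\lambda_j}}{(qt^{j-i-1})_{\lambda_i-\lambda_j}}.\tag{2.2}$$
The normalised polynomials $\tilde P_\lambda=P_\lambda/P_\lambda(t^\delta)$ satisfy
$$\tilde P_\lambda(q^\mu t^\delta)=\tilde P_\mu(q^\lambda t^\delta).\tag{2.3}$$

Let $dm$ be the probability measure on the $n$-torus proportional to $\prod_{i\ne j}(w_i/w_j)_\infty/(tw_i/w_j)_\infty$. Put
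$$\varphi(x)=\frac{(qx)_\infty}{(tx)_\infty},\qquad (f,g)_n=\prod_{i=1}^n\varphi(t^{n-i})\int f(w)g(w^{-1})\,dm .$$
The $P_\lambda$ are orthogonal for this form. For a symmetric function $f$ and a partition $\lambda$ with at most $n$ parts,
$$(f,P_\lambda)_n=\langle f,P_\lambda\rangle\prod_{i=1}^n\varphi(q^{\lambda_i}t^{n-i}).\tag{2.4}$$

Koornwinder's operator [7] acts on Laurent polynomials invariant under permutations and inversions of $z_1,\dots,z_n$. With $T_i$ the shift $z_i\mapsto qz_i$, it is
$$D=\sum_iA_i(z)(T_i-1)+A_i(z^{-1})(T_i^{-1}-1),$$
$$A_i(z)=\frac{\prod_{e=a,b,c,d}(1-ez_i)}{(1-z_i^2)(1-qz_i^2)}\prod_{j\ne i}\frac{(1-tz_iz_j)(1-tz_i/z_j)}{(1-z_iz_j)(1-z_i/z_j)}.$$
Put $s=(abcd/q)^{1/2}$. The operator is triangular on orbit sums, with diagonal entries
$$E_\lambda=\sum_i s^2t^{2n-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1).$$
Its monic eigenfunctions are the Koornwinder polynomials $K_\lambda(z)=K_\lambda(z;q,t)$.

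Let $\langle f\rangle_n$ be the coefficient of $K_0$ in $f$. As long as $E_\lambda\neq0$ for all $\lambda\ne0$, this is the only linear functional with $\langle1\rangle_n=1$ and $\langle Df\rangle_n=0$. For $|a|,|b|,|c|,|d|<1$ it is the normalised integral over the torus against
$$\prod_{i,\pm}\frac{(z_i^{\pm2})_\infty}{(az_i^{\pm1},bz_i^{\pm1},cz_i^{\pm1},dz_i^{\pm1})_\infty}\prod_{i<j,\pm,\pm}\frac{(z_i^{\pm1}z_j^{\pm1})_\infty}{(tz_i^{\pm1}z_j^{\pm1})_\infty}.\tag{2.5}$$
Mimachi's identity [11] states that, with $\tilde\kappa=(r-\kappa'_n,\dots,r-\kappa'_1)$,
$$\prod_{i=1}^n\prod_{j=1}^r(1-w_iz_j)(1-w_i/z_j)=\mathbf w^r\sum_{\kappa\subset n^r}(-1)^{|\kappa|}K_{\tilde\kappa}(w;q,t)K_\kappa(z;t,q).\tag{2.6}$$

In §5 we need Okounkov's interpolation polynomials $P^*_\nu(z;a)$, in the monic normalisation of [13]. Put $[x]_\lambda=\prod_i(xt^{n-i})_{\lambda_i}$ and
$$C_\lambda(s)=\prod_i\frac{(s^2t^{2n-2i})_{2\lambda_i}}{(s^2t^{n-i})_{\lambda_i}}\prod_{i<j}\frac{(s^2t^{2n-i-j})_{\lambda_i+\lambda_j}}{(s^2t^{2n-i-j+1})_{\lambda_i+\lambda_j}}.$$
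After cancellation $C_\lambda(s)$ is a product of $|\lambda|$ factors $1-s^2q^kt^l$ with $k\ge1$, $l\ge0$. The following properties are in [13] and go back to [18].

(i) $P_\nu^*(z;a)$ is unitriangular in the orbit sums. It is a $\mathbb Q(q,t)$-linear combination of products of $|\nu|$ factors $z_i+z_i^{-1}-aq^kt^l-a^{-1}q^{-k}t^{-l}$. It is unchanged when $q,t,a$ are all inverted.

(ii) $P^*_\nu(aq^\lambda t^\delta;a)=0$ unless $\nu\subset\lambda$. For $\lambda=\nu$ the value is $a^{-|\nu|}C_\nu(a)$ times a non-zero element of $\mathbb Q(q,t)$.

(iii) $P^*_{\nu+J^n}(z;a)=P^*_\nu(z;aq^J)\prod_i\prod_{k=0}^{J-1}(z_i+z_i^{-1}-aq^k-a^{-1}q^{-k})$.

(iv) With $\binom\lambda\nu_s=P^*_\nu(sq^\lambda t^\delta;s)/P^*_\nu(sq^\nu t^\delta;s)$,
$$\frac{K_\lambda(z)}{K_\lambda(at^\delta)}=\sum_{\nu\subset\lambda}\binom\lambda\nu_s\frac{P^*_\nu(z;a)}{K_\nu(at^\delta)},\qquad K_\lambda(at^\delta)=\frac{P_\lambda(t^{-\delta})[ab]_\lambda[ac]_\lambda[ad]_\lambda}{a^{|\lambda|}C_\lambda(s)}.$$

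By (i) and (ii), $\binom\lambda\nu_sC_\nu(s)$ is a polynomial in $s^2$ of degree at most $|\nu|$.

## 3. Product of two rectangular Macdonald polynomials

Let $L=p+r$, let $\xi\in\mathbb Z^L$ be non-increasing, and let $m,m'\in\mathbb Z$. Define $U_{p,r}(\xi;m,m')$ as the scalar product of $P_\xi(x_1,\dots,x_p,y_1,\dots,y_r)$ with $\mathbf x^m\mathbf y^{m'}$, using $(\,,)_p$ in $x$ and $(\,,)_r$ in $y$. The case $m=m'$ is treated by Rains and Vazirani [14].

This number is unchanged when one integer is added to $m$, $m'$ and all $\xi_i$. It is also unchanged by $(\xi,m,m')\mapsto(\xi^*,-m,-m')$.

Put $\Pi_p(m)=\prod_{k=0}^{p-1}\varphi(q^mt^k)$. Multiplication of symmetric functions is adjoint to $f\mapsto f(x,y)$. So for a partition $\xi$ and $m,m'\ge0$, formula (2.4) gives
$$U_{p,r}(\xi;m,m')=\Pi_p(m)\Pi_r(m')\langle P_{m^p}P_{m'^r},P_\xi\rangle.\tag{3.1}$$
For the same reason the last factor is zero when $\xi$ has more than $L$ parts.

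**Proposition 3.1.** *Let $p,r\ge1$. Then $U_{p,r}(\xi;m,m')=0$ unless $\xi_1+\xi_L=m+m'$ and $\xi_L\le\min(m,m')$. In that case*
$$U_{p,r}(\xi;m,m')=\frac{\Pi_p(m-\xi_L)\Pi_r(m'-\xi_L)}{\Pi_{r-1}(m-\xi_L)\Pi_{p-1}(m'-\xi_L)}\prod_{i=1}^{L-1}\frac{\varphi(q^{\xi_1-\xi_i}t^{i-1})}{\varphi(q^{\xi_i-\xi_L}t^{L-1-i})}\;U_{p-1,r-1}(\xi_2,\dots,\xi_{L-1};m,m').$$

*Proof.* Shift so that $\xi_L=0$. Then $P_\xi$ is a polynomial, so $U_{p,r}=0$ if $m$ or $m'$ is negative. Otherwise use (3.1), and compute $\langle P_{m^p}P_{m'^r},P_\xi\rangle$ by (2.4) in $L-1$ variables. Inverting these variables gives
$$(P_{m^p}P_{m'^r},P_\xi)_{L-1}=(P_{m^{r-1}}P_{m'^{p-1}},P_{\hat\xi})_{L-1},\qquad\hat\xi_i=m+m'-\xi_{L-i}.$$
If $\hat\xi_{L-1}<0$, the right side is zero because its first entry is a polynomial. If $\hat\xi_{L-1}>0$, it is zero because $\hat\xi$ has more than $(r-1)+(p-1)$ parts. Hence $\xi_1=m+m'$.

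Now (2.4) and (3.1) express the right side through $U_{r-1,p-1}(\hat\xi_1,\dots,\hat\xi_{L-2};m,m')$. By the two invariances this equals $U_{p-1,r-1}(\xi_2,\dots,\xi_{L-1};m,m')$. Collecting the factors gives the formula. ∎

Take integers $p>r\ge1$, $N\ge L$ and $m\ge m'\ge0$. Put $\omega=(q^{m+m'}t^{-L-1})^{1/2}$ and
$$a=q^mt^{-r}/\omega,\qquad b=q^{m'}t^{-r}/\omega,\qquad c=\omega t^{N+1},\qquad d=t^{-L}/\omega.\tag{3.2}$$
Then $(ab,cd,ad,bd)=(t^{p-r+1},t^{N-L+1},q^{-m'}t^{1-r},q^{-m}t^{1-r})$.

**Proposition 3.2.** *In $N$ variables write $\tilde P_{m^p}\tilde P_{m'^r}=\sum_\xi W\tilde P_\xi$. Only the partitions*
$$\xi=(m+\eta_1,\dots,m+\eta_r,m^{p-r},m'-\eta_r,\dots,m'-\eta_1),\qquad\eta\subset m'^r,$$
*occur. Put $z_j(\eta)=aq^{\eta_j}t^{r-j}$. For the parameters (3.2),*
$$\langle f\rangle_r=\sum_\eta W(\eta)f(z(\eta)).$$

*Proof.* Iterate proposition 3.1, and note that $U_{p-r,0}$ vanishes except at $m^{p-r}$. This gives the first statement.

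As a function of $\eta$, the coefficient $W$ is proportional to $U_{p,r}(\xi;m,m')\,Q_\xi[(1-t^N)/(1-t)]$. Put $y_i=q^{\xi_i}t^{-i}/\omega$, so that
$$(y_1,\dots,y_L)=(z_1,\dots,z_r,\,at^{-1},\dots,at^{r-p},\,z_r^{-1},\dots,z_1^{-1}).$$
The $j$-th application of proposition 3.1 contributes
$$\frac{\prod_{k=0}^{p-r}\varphi(z_jt^k/b)}{\prod_{k=1}^{p-r-1}\varphi(z_jt^k/a)}\prod_{i=j}^{L-j}\frac{\varphi(z_j/y_i)}{\varphi(z_jy_i/t)}.$$
The double product in (2.2) is proportional to $\prod_{i<i'}(1-y_i/y_{i'})\varphi(y_i/ty_{i'})$.

Combine these factors. The pair $z_j,z_j^{-1}$ gives $1-z_j^2$. Each entry $y$ strictly between them gives $(1-z_jy)(qz_j/ty)_\infty/(tz_j/y)_\infty$. The factors from $y=at^{-k}$ telescope against the first quotient above, since $ab=t^{p-r+1}$. With $h(x)=(1-x)(qx/t)_\infty/(tx)_\infty$ we obtain
$$W(\eta)\propto\prod_{i=1}^Lt^{i\xi_i}\frac{(t^{N+1-i})_{\xi_i}}{(qt^{L-i})_{\xi_i}}\prod_{j=1}^r(1-z_j^2)\frac{(qz_j/a,qz_j/b)_\infty}{(az_j,bz_j)_\infty}\prod_{j<l}h(z_jz_l)h(z_j/z_l).$$

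Now raise $\eta_j$ by one. The first product is multiplied by
$$\frac{qt^{2j-L-1}}{cd}\,\frac{(1-cz_j)(1-dz_j)}{(1-qz_j/c)(1-qz_j/d)}.$$
The last product gains a factor $\frac{(1-qx)(1-tx)}{(1-x)(1-qx/t)}$ for each $x=z_jz_l^{\pm1}$ with $l\ne j$, and a factor $t^{-2(j-1)}$. So
$$\frac{W(\eta+e_j)}{W(\eta)}=\frac{qt^{2-2r}}{abcd}\frac{1-q^2z_j^2}{1-z_j^2}\prod_{e=a,b,c,d}\frac{1-ez_j}{1-qz_j/e}\prod_x\frac{(1-qx)(1-tx)}{(1-x)(1-qx/t)}=\frac{A_j(z(\eta))}{A_j(z(\eta+e_j)^{-1})}.$$

Moreover $A_j(z(\eta)^{\pm1})=0$ whenever $\eta\pm e_j$ is not a partition inside $m'^r$. The vanishing factor is one of $1-dz_1$, $1-a/z_r$ and $1-tz_{l+1}/z_l$. Hence $\sum_\eta W(\eta)(Df)(z(\eta))=0$. Evaluation at $t^\delta$ gives $\sum W=1$. Finally $E_\lambda\ne0$ for $\lambda\neq0$ when $q,t$ are algebraically independent, so the sum is $\langle f\rangle_r$. ∎

*Remark 3.3.* So $W$ is the multivariable $q$-Racah weight of van Diejen and Stokman [3]. For other closed forms of linearisation coefficients see [1], [19].

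## 4. Addition formula

We first evaluate the Koornwinder average of an arbitrary Macdonald polynomial. Write
$$Z=\sum_{j=1}^r(z_j+z_j^{-1})+\frac{t/b+t/c-a-d}{1-t}.$$

**Theorem 4.1.** *For every partition $\lambda$ and every $r\geq1$,*
$$\langle P_\lambda[Z]\rangle_r=\frac{P_\lambda\Bigl[\dfrac{t/b+t/c-(a+d)t^r}{1-t}\Bigr]\,P_\lambda\Bigl[\dfrac{1+bc/t-bct^{r-1}-abcdt^{r-2}}{1-t}\Bigr]}{P_\lambda\Bigl[\dfrac{1-abcdt^{2r-2}}{1-t}\Bigr]}.$$

*Proof.* Take the parameters (3.2), with $N$ at least the length of $\lambda$. Evaluate the expansion in proposition 3.2 at $q^\lambda t^\delta$ and apply (2.3). This gives
$$\frac{P_\lambda(q^{m^p}t^\delta)P_\lambda(q^{m'^r}t^\delta)}{P_\lambda(t^\delta)}=\sum_\eta W(\eta)P_\lambda(q^\xi t^\delta).$$
Summing geometric progressions, the entries of $q^\xi t^\delta$ add up to $t^N\omega Z$ at $z=z(\eta)$. Those of $q^{m^p}t^\delta$ add up to $t^N\omega$ times the first alphabet in the theorem. Those of $q^{m'^r}t^\delta$ and $t^\delta$ give the second and third alphabets. By homogeneity and proposition 3.2 the theorem holds at the points (3.2).

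The values of $(ab,cd,ad,bd)$ at these points are Zariski dense, and $(a,b,c,d)\mapsto(ab,cd,ad,bd)$ is a finite map of tori. So the points (3.2) are Zariski dense. ∎

Rains and Warnaar [15] use (2.6) to turn Koornwinder averages into expansions, and we follow that method. Put
$$F(w)=\prod_{i=1}^n\frac{(qw_i/b,qw_i/c)_\infty}{(aw_i,dw_i)_\infty}.$$

**Theorem 4.2 (addition formula).** *For $m,n\ge1$ we have, as power series in $w$,*
$$\mathbf w^mF(w)K_{m^n}(w)=\sum_\lambda\frac{Q_\lambda\Bigl[\dfrac{(a+d)q^m-q/b-q/c}{1-t}\Bigr]\,Q_\lambda\Bigl[\dfrac{bcq^{m-1}+abcdq^{m-2}-1-bc/q}{1-t}\Bigr]}{Q_\lambda\Bigl[\dfrac{abcdq^{2m-2}-1}{1-t}\Bigr]}\,P_\lambda(w).$$

*Proof.* Apply theorem 4.1 to $\lambda'$, with $r=m$ and with $q,t$ interchanged. Multiply by $(-1)^{|\lambda|}P_\lambda(w;q,t)$ and sum over $\lambda$. By (2.1) the right side is the stated sum, and the left side is the average over $z$ of $F(w)\prod_{i,j}(1-w_iz_j)(1-w_i/z_j)$. Only the term $\kappa=0$ of (2.6) survives this average. ∎

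*Remark 4.3.* The two-parameter family of [5] is
$$(a,b,c,d)=q^{1/2}\bigl(\sigma/\tau,\ \tau/\sigma,\ -1/(\sigma\tau),\ -\sigma\tau\bigr).\tag{4.1}$$
Here $F=1$. Define coefficients by
$$\prod_i(\sigma w_i,-w_i/\sigma)_m=\sum_\lambda\chi_\lambda(\sigma)P_\lambda(w),\qquad\prod_i(w_i)_{2m}=\sum_\lambda\chi^0_\lambda P_\lambda(w).$$
By (2.2), $\chi_\lambda^0\neq0$ for $\lambda\subset(2m)^n$. The left side of theorem 4.2 now has degree $2m$ in each variable, so the theorem becomes
$$\mathbf w^mK_{m^n}(w)=\sum_{\lambda\subset(2m)^n}q^{|\lambda|/2}\,\frac{\chi_\lambda(\sigma)\chi_\lambda(1/\tau)}{\chi^0_\lambda}\,P_\lambda(w).\tag{4.2}$$
For $n=1$ this is Koornwinder's expansion [8] with dual $q$-Krawtchouk coefficients.

## 5. Product formula

Theorem 4.2 factorises every Macdonald coefficient of a rectangular Koornwinder polynomial. We now factorise the rectangular coefficients of every Koornwinder polynomial.

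Consider symmetric power series in $w_1,\dots,w_n$ divided by a power of $\mathbf w$. Such a series has an expansion in the $P_\eta$. Let $\operatorname{CT}$ denote its coefficient of $P_0$. For a series convergent on the torus, this is the integral against $dm$. We write $\eta\supset\eta'$ for the componentwise order.

Let
$$M_\pm=\sum_i\prod_{j\ne i}\frac{1-t(w_i/w_j)^{\pm1}}{1-(w_i/w_j)^{\pm1}}\,T_i^{\pm1}$$
be Macdonald's operators. Their eigenvalues on $P_\eta$ are $\sum_iq^{\eta_i}t^{n-i}$ and $\sum_iq^{-\eta_i}t^{i-1}$. Put
$$G_+=\prod_i\frac{(aw_i,bw_i,cw_i,dw_i)_\infty}{(w_i^2)_\infty}\prod_{i<j}\frac{(tw_iw_j)_\infty}{(w_iw_j)_\infty},$$
$$G_-=\prod_i\frac{(qw_i^2)_\infty}{(qw_i/a,qw_i/b,qw_i/c,qw_i/d)_\infty}\prod_{i<j}\frac{(qw_iw_j)_\infty}{(qw_iw_j/t)_\infty},$$
$$D_\zeta=\zeta^{-1}G_+M_+G_+^{-1}+\zeta s^2t^{n-1}G_-M_-G_-^{-1}-V.$$
Here $V$ is the symmetric power series, independent of $\zeta$, for which $D_1$ annihilates constants. Comparing the coefficients of $T_i^{\pm1}$ shows that $D_1=D$. Hence $D_{q^J}=\mathbf w^JD\,\mathbf w^{-J}$ for $J\in\mathbb Z$.

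**Lemma 5.1.** *For each partition $\mu$ the operator $D_\zeta$ has a unique eigenfunction*
$$\Psi_\mu=P_{\mu^*}+\sum_{\eta\supsetneq\mu^*}\psi_\eta P_\eta .$$
*The $\psi_\eta$ are rational in $\zeta$. Coefficientwise, $\Psi_\mu\to G_+P_{\mu^*}$ as $\zeta\to0$ and $\Psi_\mu\to G_-P_{\mu^*}$ as $\zeta\to\infty$. If $\zeta=q^J$ and $\mu+J^n$ is a partition, then $\Psi_\mu=\mathbf w^JK_{\mu+J^n}$.*

*Proof.* By the Pieri rule, multiplication by a symmetric power series is triangular for $\supset$. So $D_\zeta$ is triangular, and the $\psi_\eta$ are determined recursively.

Each step divides by $\alpha\zeta^{-1}+\beta s^2\zeta$, where $\alpha,\beta$ are non-zero and depend only on $q,t,\eta,\mu$. So the two limits exist. They are the eigenfunctions of $G_\pm M_\pm G_\pm^{-1}$ with leading term $P_{\mu^*}$.

For generic parameters the diagonal entries are distinct. So an eigenfunction with this eigenvalue is determined by its coefficient of $P_{\mu^*}$. In $\mathbf w^JK_{\mu+J^n}$ that coefficient is $1$. ∎

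Put $I_\mu(\zeta)=\operatorname{CT}[F\Psi_\mu]$, and
$$k_\mu=k^0_\mu\,[ad\zeta]_\mu,\qquad k^0_\mu=\frac{P_\mu(t^{-\delta})\,[q\zeta]_\mu[ab\zeta]_\mu[ac\zeta]_\mu}{(a\zeta)^{|\mu|}\,[q]_\mu\,C_\mu(s\zeta)}.$$

**Lemma 5.2.** *We have*
$$I_\mu=k_\mu\sum_{\nu\subset\mu}\binom\mu\nu_{s\zeta}\frac{\beta_\nu}{k_\nu},\qquad\beta_\nu=\operatorname{CT}\Bigl[F(w)P^*_\nu(w;a\zeta)\prod_i\frac{(aw_i,qw_i/a\zeta)_\infty}{(a\zeta w_i,qw_i/a)_\infty}\Bigr],\tag{5.1}$$
*and $\beta_\nu$ is a Laurent polynomial in $\zeta$.*

*Proof.* The last statement follows from (i). For (5.1) it suffices to take $\zeta=q^J$ with $J\ge0$.

By lemma 5.1, $K_\lambda$ involves only $P_\eta$ with $\eta\supset\lambda^*$. So $\operatorname{CT}[\mathbf w^JFK_\lambda]=0$ unless $\lambda\supset J^n$. Inverting (iv) shows that the same holds with $P^*_\lambda$ in place of $K_\lambda$. Thus only the terms indexed by $\nu+J^n$ contribute when we expand $K_{\mu+J^n}$ by (iv). By (iii), $\operatorname{CT}[\mathbf w^JFP^*_{\nu+J^n}]=\beta_\nu$.

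Let $\pi(\mu)$ be the double product in (iii), with $a$ replaced by $s$, evaluated at $z=s\zeta q^\mu t^\delta$. The coefficient of $P^*_{\nu+J^n}$ is
$$\binom\mu\nu_{s\zeta}\frac{\pi(\mu)K_{\mu+J^n}(at^\delta)}{\pi(\nu)K_{\nu+J^n}(at^\delta)}.$$
Directly from the definitions,
$$\frac{\pi(\mu)}{\pi(0)}=\zeta^{-|\mu|}\frac{[s^2\zeta^2]_\mu[q\zeta]_\mu}{[s^2\zeta]_\mu[q]_\mu},\qquad\frac{C_{\mu+J^n}(s)}{C_{J^n}(s)}=C_\mu(s\zeta)\frac{[s^2\zeta^2]_\mu}{[s^2\zeta]_\mu}.$$
Hence $\pi(\mu)K_{\mu+J^n}(at^\delta)$ is $k_\mu$ times a factor independent of $\mu$. ∎

Define $\iota_\nu\in\mathbb Q(q,t)$ recursively by $\sum_{\nu\subset\mu}\binom\mu\nu_0\iota_\nu=\delta_{\mu,0}$. Put
$$B_\mu(e,e';s)=\sum_{\nu\subset\mu}\iota_\nu\binom\mu\nu_s\frac{C_\nu(s)}{[e]_\nu[e']_\nu}.\tag{5.2}$$
Let $\bar B_\mu(e,e';s)$ be the same expression with $q,t,e,e',s$ all inverted. For $n=1$,
$$B_\mu={}_3\varphi_2(q^{-\mu},s^2q^\mu,0;e,e';q,q),$$
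a big $q$-Jacobi polynomial at the origin. Write $\rho_\mu=\operatorname{CT}[P_\mu P_{\mu^*}]$.

**Lemma 5.3.** *Let $B_\mu=B_\mu(ab\zeta,ac\zeta;s\zeta)$. Then*
$$\lim_{\zeta\to0}k^0_\mu B_\mu=\rho_\mu Q_\mu\Bigl[-\frac{b+c}{1-t}\Bigr],\qquad\lim_{\zeta\to\infty}B_\mu=\frac{P_\mu[(1+d/a)/(1-t)]}{P_\mu[1/(1-t)]}.$$
*In particular $B_\mu=O(\zeta^{|\mu|})$ as $\zeta\to0$.*

*Proof.* Replace $(a,b,c,d,w)$ by $(\epsilon a,b/\epsilon,c/\epsilon,\epsilon d,\epsilon w)$ and let $\epsilon\to0$. Then $s$ is fixed, $F\to1$, and
$$G_+\to\prod_i(bw_i,cw_i)_\infty,\qquad G_-\to\prod_i(qw_i/a,qw_i/d)_\infty^{-1}.$$
The divisors in the proof of lemma 5.1 do not change. So $\epsilon^{|\mu|}I_\mu$ has a limit $I^0_\mu$, and the argument of that lemma applies to the limiting operator. By (2.1),
$$I^0_\mu(0)=\rho_\mu Q_\mu\Bigl[-\frac{b+c}{1-t}\Bigr],\qquad I^0_\mu(\infty)=\rho_\mu Q_\mu\Bigl[\frac{q/a+q/d}{1-t}\Bigr].\tag{5.3}$$

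Also $\epsilon^{|\mu|}k_\mu\to k^0_\mu$. By (i), $\epsilon^{|\nu|}\beta_\nu$ has a limit $\beta^0_\nu$, which does not depend on $b,c,d$ since $F\to1$. Thus (5.1) holds for $I^0,k^0,\beta^0$.

To find $\beta^0_\nu$, put $b=c=0$. The limiting operator is then $\zeta^{-1}M_+$ plus a constant, so $I^0_\mu=\delta_{\mu,0}$. Hence $\beta^0_\nu=\iota_\nu\,k^0_\nu|_{b=c=0}$. Substituting this for general $b,c$ gives $I^0_\mu=k^0_\mu B_\mu$, which proves the first limit.

As $\zeta\to\infty$, $k^0_\mu$ tends to $d^{-|\mu|}$ times a non-zero element of $\mathbb Q(q,t)$. By (5.3), $B_\mu$ therefore tends to $P_\mu[(1+d/a)/(1-t)]$ times an element of $\mathbb Q(q,t)$. The term $\nu$ of (5.2) tends to a multiple of $(d/a)^{|\nu|}$, so the limit of $B_\mu$ is $1$ when $d=0$. This fixes the constant. ∎

**Theorem 5.4 (product formula).** *For every partition $\mu$ with at most $n$ parts,*
$$I_\mu(\zeta)=k_\mu\,B_\mu(ab\zeta,ac\zeta;s\zeta)\,\bar B_\mu(q\zeta,ad\zeta;s\zeta).\tag{5.4}$$
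*If $\zeta=q^J$ and $\mu+J^n$ is a partition, the left side is $\operatorname{CT}[\mathbf w^JF(w)K_{\mu+J^n}(w)]$. On the right, the denominators of $B_\mu$ and $\bar B_\mu$ are to be cancelled against $k_\mu$ before specialising.*

*Proof.* Write $B_\mu,\bar B_\mu$ for the two factors, and put $\Delta_\mu=I_\mu/k_\mu-B_\mu\bar B_\mu$. By induction assume $\Delta_\kappa=0$ for all $\kappa\subsetneq\mu$. We first show that $k_\mu\Delta_\mu$ is a Laurent polynomial in $\zeta$, and then that it vanishes.

Let $\mathcal O$ be the ring of rational functions of $\zeta$ with no poles in $\mathbb C^*$ outside the zeros of $[q\zeta]_\mu[ab\zeta]_\mu[ac\zeta]_\mu[ad\zeta]_\mu$. Put $x_\kappa=s\zeta q^\kappa t^\delta$.

By (ii), the denominator of $\binom\kappa\nu_{s\zeta}$ is cancelled by the factor $C_\nu(s\zeta)$ in (5.2), and by the same factor in $1/k_\nu$ in (5.1). Hence each of the three functions
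$$\kappa\mapsto I_\kappa/k_\kappa,\qquad\kappa\mapsto B_\kappa,\qquad\kappa\mapsto\bar B_\kappa\qquad(\kappa\subset\mu)$$
is the value at $x_\kappa$ of an $\mathcal O$-linear combination of the $P^*_\nu(\,\cdot\,;s\zeta)$. For $\bar B$ we use the inversion symmetry in (i).

By (i), the $P^*_\nu(\,\cdot\,;s\zeta)$ form an $\mathcal O$-basis of the ring of invariant Laurent polynomials over $\mathcal O$. So their span is closed under multiplication, and
$$\Delta_\kappa=\sum_\nu\gamma_\nu P^*_\nu(x_\kappa;s\zeta),\qquad\gamma_\nu\in\mathcal O,\quad\kappa\subset\mu.$$
The induction hypothesis and (ii) give $\gamma_\nu=0$ for $\nu\subsetneq\mu$. Therefore $\Delta_\mu\in C_\mu(s\zeta)\,\mathcal O$.

For generic parameters, elements of $\mathcal O$ are regular at the zeros of $C_\mu(s\zeta)$. So $k_\mu\Delta_\mu$ has no pole there. On the other hand $[x]_\nu$ divides $[x]_\mu$ for $\nu\subset\mu$. Hence (5.1) and (5.2) show that $C_\mu(s\zeta)k_\mu\Delta_\mu$ is a Laurent polynomial. It follows that $k_\mu\Delta_\mu$ is a Laurent polynomial in $\zeta$.

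Lemma 5.3 is a statement about the rational function $B_\mu$, so it may be applied with all parameters inverted. Since $q\cdot ad/(qs^2)=q/bc$, this gives
$$\bar B_\mu=O(\zeta^{-|\mu|})\quad(\zeta\to\infty),\qquad\lim_{\zeta\to0}\bar B_\mu=\frac{Q_\mu[-(1+q/bc)/(1-t)]}{Q_\mu[-1/(1-t)]}.$$
As $\zeta\to\infty$ we have $k_\mu=O(\zeta^{|\mu|})$, while $B_\mu$ and $I_\mu$ are bounded. So $k_\mu\Delta_\mu$ is bounded at infinity.

As $\zeta\to0$, lemma 5.1 shows that $I_\mu$ tends to $\rho_\mu$ times the coefficient of $P_\mu$ in $FG_+$. The same lemma gives $\mathbf w^mK_{m^n}\to G_+$ as $m\to\infty$. So theorem 4.2 supplies this coefficient, and by homogeneity
$$I_\mu(0)=\rho_\mu\,Q_\mu\Bigl[-\frac{b+c}{1-t}\Bigr]\frac{Q_\mu[-(1+q/bc)/(1-t)]}{Q_\mu[-1/(1-t)]}.$$
This is also the limit of $k_\mu B_\mu\bar B_\mu$. Thus the Laurent polynomial $k_\mu\Delta_\mu$ is bounded at infinity and tends to zero at the origin, so it is zero. ∎

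*Remark 5.5.* The idea of determining a function from its behaviour at resonant values of the spectral parameter is borrowed from Chalykh's Baker–Akhiezer functions [2] and from Zamolodchikov's recursion for conformal blocks.

Taking $J=0$ and the parameters (4.1) gives a formula with a positive kernel.

**Corollary 5.6.** *For the parameters (4.1) with $\sigma,\tau>0$, and every partition $\lambda$ with at most $n$ parts,*
$$\int K_\lambda(w)\,dm(w)=K_\lambda(at^\delta)\,B_\lambda(q,-q\tau^{-2};q^{1/2})\,\bar B_\lambda(q,-q\sigma^2;q^{1/2}).$$

For $n=1$ and the parameters (4.1), theorem 5.4 is the limit $m\to\infty$ of [5, cor. 5.1].

## 6. Formulas for the Macdonald polynomials

Write $\langle k\rangle$ for the string $(t^{(k-1)/2},t^{(k-3)/2},\dots,t^{(1-k)/2})$. Let $1\le r\le p\le N-r$ and $|u|=|v|=1$. Put
$$a=\bar b=t^{(p-r+1)/2}u/v,\qquad c=\bar d=t^{(N-p-r+1)/2}uv.\tag{6.1}$$
For these values (2.5) is non-negative. Let $d\nu_{u,v}$ be the corresponding probability measure on the $r$-torus. The alphabet $Z$ consists of the $N$ numbers
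$$Z=\bigl(z_1^{\pm1},\dots,z_r^{\pm1},\ (u/v)\langle p-r\rangle,\ (uv)^{-1}\langle N-p-r\rangle\bigr).$$

**Corollary 6.1 (product formula).** *For every partition $\lambda$ with at most $N$ parts,*
$$\frac{P_\lambda\bigl(u\langle p\rangle,u^{-1}\langle N-p\rangle\bigr)\,P_\lambda\bigl(v\langle r\rangle,v^{-1}\langle N-r\rangle\bigr)}{P_\lambda(\langle N\rangle)}=\int P_\lambda(Z)\,d\nu_{u,v}(z).$$

*Proof.* The three alphabets in theorem 4.1 are the three arguments on the left, multiplied by $v^{-1}t^{r/2}$, $vt^{(N-r-1)/2}$ and $t^{(N-1)/2}$ respectively. These factors cancel by homogeneity. ∎

For rectangular $\lambda$ this product formula is the constant term of an addition formula. A hat will indicate that $q$ and $t$ are interchanged and that the number of variables is $n=m$.

**Theorem 6.2 (addition formula).** *Let $m,j,r\ge1$, let $a,b,c,d$ be generic, and put $\zeta=t^{r-j}$. Then*
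$$P_{m^j}[Z]=\sum_\kappa(-1)^{|\mu|}\,\hat k_\mu\,\hat B_\mu(ab\zeta,ac\zeta;\hat s\zeta)\,\hat{\bar B}_\mu(t\zeta,ad\zeta;\hat s\zeta)\,K_\kappa(z).$$
*The sum is over $\kappa\subset m^{\min(j,r)}$, and $\mu=(j-\kappa'_m,\dots,j-\kappa'_1)$.*

*Proof.* Take $m$ variables $w$. By (2.1) and (2.6), with $q,t$ interchanged,
$$\sum_\eta(-1)^{|\eta|}P_\eta[Z]P_{\eta'}(w;t,q)=\mathbf w^r\hat F(w)\sum_{\kappa\subset m^r}(-1)^{|\kappa|}K_{\tilde\kappa}(w;t,q)K_\kappa(z).$$
Compare the coefficients of $P_{j^m}(w;t,q)=\mathbf w^j$. By lemma 5.1 only $\kappa$ with at most $j$ parts contribute. For these, apply theorem 5.4 with $J=r-j$. ∎

*Remark 6.3.* For the parameters (6.1) we have $\hat s^2\zeta^2=t^{N-2j+1}$ and
$$(ab\zeta,ac\zeta)=(t^{p-j+1},u^2t^{N/2-j+1}),\qquad(t\zeta,ad\zeta)=(t^{r-j+1},v^{-2}t^{N/2-j+1}).$$
If $2j\le N$, then $\hat C_\mu(\hat s\zeta)\ne0$, so the theorem specialises. It expands $P_{m^j}(Z)$ in the orthogonal polynomials for $\nu_{u,v}$. Each coefficient is a function of $(u,p)$ times a function of $(v,r)$.

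For $N=2$ and $p=r=j=1$, the left side is a continuous $q$-ultraspherical polynomial, and the $K_\kappa$ are Askey–Wilson polynomials with parameters $t^{1/2}u^{\pm1}v^{\pm1}$. Theorem 6.2 and corollary 6.1 are then the addition and product formulas of Rahman and Verma [12].

## 7. The limit case $q\uparrow1$

Put $q=e^{-\epsilon}$ and $t=q^\theta$, so that $P_\lambda$ tends to the Jack polynomial $P^\theta_\lambda$. Take $\alpha,\beta>-1$ and
$$a,b=q^{(\alpha+1)/2}a_0^{\pm1},\qquad c,d=q^{(\beta+1)/2}c_0^{\pm1}.$$
Write $X=z+z^{-1}$, and assume that $X_a=a_0+a_0^{-1}$ differs from $X_c=c_0+c_0^{-1}$. Let $\xi$ be the affine function of $X$ that equals $1$ at $X_a$ and $-1$ at $X_c$.

At $\epsilon=0$ both $A_i(z^{\pm1})$ equal $(X_i-X_a)(X_i-X_c)/(X_i^2-4)$. The factor of $A_i$ involving $z_j$ is
$$t\Bigl(1+\epsilon\theta\frac{z_i^{-1}-z_i}{X_i-X_j}+O(\epsilon^2)\Bigr).$$
In one variable,
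$$DX=(q^{-1}-1)\bigl((1-abcd)X-(a+b)(1-cd)-(c+d)(1-ab)\bigr).$$
Taylor expansion of the shifts therefore gives
$$\epsilon^{-2}D\to\sum_i(\xi_i^2-1)\partial_i^2+\Bigl((\alpha+\beta+2)\xi_i+\alpha-\beta+2\theta\sum_{j\ne i}\frac{\xi_i^2-1}{\xi_i-\xi_j}\Bigr)\partial_i .$$
This is the Jacobi operator for the Selberg weight
$$\prod_i(1-\xi_i)^\alpha(1+\xi_i)^\beta\prod_{i<j}|\xi_i-\xi_j|^{2\theta}.\tag{7.1}$$
Its eigenvalues are strictly monotone in the dominance order. So $K_\lambda$ tends to the Jacobi polynomial that is monic in $X$, and $\langle\,\cdot\,\rangle_n$ tends to the average for (7.1).

For the parameters (4.1) we have $\alpha=\beta=0$. Put
$$x=\frac{\sigma-\sigma^{-1}}{\sigma+\sigma^{-1}},\qquad y=\frac{\tau-\tau^{-1}}{\tau+\tau^{-1}},\qquad w_i=e^{i\psi_i}.$$
Then $\xi_i$ is as in (1.2). With $R_\lambda$ monic in $\xi$,
$$K_\lambda(w)\to\bigl(\tfrac12(\sigma+\sigma^{-1})(\tau+\tau^{-1})\bigr)^{|\lambda|}R_\lambda(\xi).$$
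Define $\pi_\lambda$ and $\binom{2m}\lambda$ by
$$\prod_i\bigl(\tfrac12\sqrt{1-x^2}\,(1-w_i^2)-xw_i\bigr)^m=\sum_\lambda\pi_\lambda(x)P^\theta_\lambda(w),\qquad\prod_i(1+w_i)^{2m}=\sum_\lambda\binom{2m}\lambda P^\theta_\lambda(w).$$
Then (4.2) tends to the addition formula
$$\mathbf w^mR_{m^n}(\xi)=2^{mn}\sum_{\lambda\subset(2m)^n}\binom{2m}\lambda^{-1}\pi_\lambda(x)\pi_\lambda(y)P^\theta_\lambda(w).$$
For $n=1$ the $\pi_\lambda$ are associated Legendre functions, and this is Laplace's formula.

Next let $\Gamma(x,y)=\int R_\lambda(\xi)\,dm_\theta$. The right side of corollary 5.6 is a function of $\sigma$ times a function of $\tau$. In the limit this gives
$$\Gamma(x,y)\Gamma(x',y')=\Gamma(x,y')\Gamma(x',y)$$
for arguments in $(-1,1)$. Letting $x',y'\to1$ proves (1.2).

Finally, put $u=e^{i\vartheta}$ and $v=e^{i\phi}$ in corollary 6.1. In the limit we obtain the same formula for Jack polynomials, with each string $\langle k\rangle$ replaced by $k$ ones. The variables satisfy
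$$\tfrac12(z_j+z_j^{-1})=\cos\vartheta\cos\phi+\xi_j\sin\vartheta\sin\phi,$$
and $\xi$ is distributed according to (7.1) with $\alpha+1=\theta(p-r+1)$ and $\beta+1=\theta(N-p-r+1)$. For $N=2$ this is Gegenbauer's product formula, and for $N=2$, $\theta=\frac12$ it is (1.1).
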